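# Well-quasi-order and bounded clique-width are undecidable for finitely defined classes of hypergraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For some fixed $k$, no algorithm decides, given finitely many $k$-uniform hypergraphs, whether the class that excludes them as induced subhypergraphs is well-quasi-ordered. The same holds for labelled well-quasi-order and for bounded clique-width. For relational structures, one ternary relation and finitely many binary relations suffice. We also obtain a finitely defined class that contains infinite antichains, but none of bounded clique-width.

## 1. Introduction

A class of finite structures is *finitely defined* if it equals $\mathrm{Free}(\mathcal F)$, the class of structures with no induced substructure isomorphic to a member of a finite set $\mathcal F$. Two basic questions are whether such a class is well-quasi-ordered (wqo) and whether it has bounded clique-width.

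The work of Atminas, Brignall, Lozin and Stacho [2] belongs to a programme of answering these questions by cataloguing obstructions, namely minimal classes of unbounded clique-width and canonical antichains. Latka [15] asked whether wqo is decidable from $\mathcal F$ for tournaments. Cherlin [6] posed the problem for general classes of combinatorial structures.

**Previous results.**

- The wqo problem is decidable for the non-induced subgraph order (Ding [10]), for words under the factor order (Atminas, Lozin and Moshkov [3]), and for many consecutive orders (Ironmonger and Ruškuc [14]).
- For induced subgraphs, both questions are settled for one forbidden graph and for most pairs; see [8].
- Dumas and Lopez [11] decide labelled wqo for graph classes given as MSO interpretations of trees. They also show that a hereditary graph class of bounded clique-width that is not labelled wqo contains a periodic labelled antichain.
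- Duron, Mählmann and Toruńczyk [12] proved the conjecture of Daligault, Rao and Thomassé [9] that hereditary 2-wqo graph classes have bounded clique-width.
- The existence of a countable universal graph [6] and the joint embedding property [5] are undecidable for finitely defined graph classes.

To my knowledge, neither wqo nor bounded clique-width was known to be undecidable for finitely defined classes in any relational signature.

**New results.**

**Theorem 1.** There are a finite signature $\sigma$, consisting of one ternary and some binary relations, and a computably enumerable, undecidable set $S\subseteq\mathbb N$ with the following property. From $m$ one can compute a finite set $\mathcal F_m$ of $\sigma$-structures such that $\mathcal C_m=\mathrm{Free}(\mathcal F_m)$ satisfies:

1. If $m\in S$, then $\mathcal C_m$ is labelled wqo and has bounded clique-width.
2. If $m\notin S$, then $\mathcal C_m$ contains an infinite antichain and has unbounded clique-width.
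3. In either case, every subclass of $\mathcal C_m$ of bounded clique-width is labelled wqo.

**Theorem 2.** For some fixed $k$, statements 1 and 2 also hold with $k$-uniform hypergraphs in place of $\sigma$-structures.

**Corollary 3.** The following hold for $\sigma$-structures and for $k$-uniform hypergraphs.

(a) It is undecidable whether a finitely defined class is wqo, whether it is labelled wqo, and whether it has bounded clique-width.

(b) There is no sequence $\mathcal O_1,\mathcal O_2,\dots$ of hereditary classes of unbounded clique-width, with uniformly decidable membership, such that every finitely defined class of unbounded clique-width contains some $\mathcal O_i$. The same holds with "not wqo" in place of "of unbounded clique-width".

*Proof.* Part (a) is immediate. Given a sequence as in (b), we would have $m\notin S$ exactly when $\mathcal O_i\cap\mathcal F_m=\emptyset$ for some $i$. The complement of $S$ would then be computably enumerable. ∎

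So in these settings no effective catalogue of obstructions is complete. Moreover, periodic antichains have bounded clique-width. Statements 2 and 3 therefore show that the periodic antichain conjecture for graphs [3, Conjecture 2] does not extend to ternary structures. I do not settle the decision problems for graphs.

**Idea of the proof.** Reductions such as those in [5, 6] use classes that contain large grid-like structures whatever the instance. Here the class must be entirely tame when the machine halts, so long paths must not exist unless a computation permits them.

Our structures are trees with two partial involutive automorphisms $s$ and $t$. The nodes on one level form a path whose edges alternate between $s$ and $t$. Their children form a longer path that zigzags over it, as in a reflected Gray code. Local rules allow the zigzag to be completed only if the first path spells out a correct computation. We then show that paths cannot keep growing in any other way.

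## 2. Conventions

Structures are finite, and embeddings are isomorphisms onto induced substructures. A class is *labelled wqo* if, for every wqo $W$, its members with elements labelled by $W$ are wqo under embeddings that weakly increase labels. We use Dickson's and Higman's lemmas [13]: finite products of wqos are wqo, and finite sequences over a wqo are wqo.

A class has *bounded clique-width* if it lies in the image of the finite labelled trees under an MSO transduction, with parameters and copying allowed. This is the standard notion for relational structures [4], and it agrees with the usual one for graphs [7]. Transductions compose, so they preserve bounded clique-width. The class of all bipartite graphs has unbounded clique-width.

## 3. The classes

### The machine

An instruction of a counter machine has a source state, a target state, and an operation $\mathrm{inc}_j$, $\mathrm{dec}_j$ or $\mathrm{zero}_j$. The operation $\mathrm{dec}_j$ requires counter $j$ to be positive, and $\mathrm{zero}_j$ requires it to be zero. The machine halts when no instruction can be executed.

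Fix a deterministic machine with counters $1,\dots,e$ for which
$$S=\{m:\text{the machine halts from counter values }(m,0,\dots,0)\}$$
is undecidable [16]. We may assume that its initial state $q_0$ is not the target of any instruction. Add one more instruction, $\mathsf{load}$, from $q_0$ to $q_0$ with operation $\mathrm{inc}_1$.

A *run* is a sequence $I_0,I_1,\dots$ that can be executed from $q_0$ with all counters zero. It is an *$m$-run* if, for all its indices $i\le m$, we have $I_i=\mathsf{load}$ exactly when $i<m$. If $m\in S$, the $m$-runs have bounded length. Otherwise there is an infinite $m$-run.

### Decorated trees

A *tree* on a set $X$ is a family of nonempty subsets, called *clusters*. It contains $X$ and all singletons, and any two clusters are nested or disjoint. A *node* is a cluster with at least two elements. Its *children* are its maximal proper subclusters. Write $x\wedge y$ for the smallest cluster containing $x$ and $y$.

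A *decorated tree* has the following additional data.

- Each node has a *label*, consisting of an instruction and a *direction*, which is $s$ or $t$.
- Each child of a node has a *role* in $\{h,a,b,c,d\}$. A child with role $h$ is a *head*, and each node has at most one head. Every other child has a *colour* in $\{0,\dots,e\}$.
- Some disjoint pairs of siblings are *mates*. Mates have the same colour, and their roles are $\{a,b\}$ or $\{c,d\}$.

Decorated trees restrict to subsets $Y\subseteq X$. The nodes of the restriction correspond to the nodes having at least two children that meet $Y$, and they inherit their decorations.

We represent the tree by the ternary relation $x\notin y\wedge z$. For $x\ne y$, binary relations record the label of $x\wedge y$, the roles and colours of its children containing $x$ and $y$, and whether these children are mates. A structure represents a decorated tree if and only if all its substructures with at most four elements do. For the tree itself this is the usual axiomatisation of $C$-relations [1]. For the decorations it amounts to comparing pairs with the same meet.

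### The axioms

Add two binary relations, the graphs of partial involutions $s$ and $t$ of $X$. Fixed points are allowed. This completes the signature $\sigma$. Throughout, $r$ stands for $s$ or $t$.

**(A1)** The map $r$ is an automorphism of the undecorated tree restricted to $\operatorname{dom}r$.

A child is *$r$-carried* if it meets $\operatorname{dom}r$. A node is *$r$-active* if it has at least two $r$-carried children. By (A1), $r$ induces an involution $\nu\mapsto r\nu$ of the $r$-active nodes, and a bijection $\alpha\mapsto r\alpha$ from the carried children of $\nu$ to those of $r\nu$. Whenever we write $r\nu$ for a node, it is understood to be $r$-active.

**(A2) Folds.** If $r\nu=\nu$, then $r$ fixes at most one carried child of $\nu$. In addition:

- If $r=t$, then $\nu$ has direction $s$ and its instruction has source $q_0$. Each carried child either is a fixed head, or is exchanged with its mate and has role $a$ or $b$ and colour $0$.
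- If $r=s$, then each carried child either is fixed and has role $b$, or is exchanged with its mate and has role $c$ or $d$, or belongs to an exchanged pair with roles $\{h,a\}$.

**(A3) Steps.** If $r\nu\neq\nu$, exactly one of these two nodes has direction $r$. Suppose it is $\nu$, and let $I$ be its instruction. The following hold, where we compare each carried child $\alpha$ of $\nu$ with $r\alpha$.

1. The target of $I$ is the source of the instruction of $r\nu$.
2. Either $\alpha$ keeps a role other than $h$, and is called *idle*, or it makes one of the changes $h\to c$, $a\to d$, $b\to h$. At most one child makes each change.
3. Idle children $\alpha,\beta$ are mates if and only if $r\alpha,r\beta$ are. If exactly one of $\alpha,\beta$ is idle, then neither $\alpha,\beta$ nor $r\alpha,r\beta$ are mates.
4. An idle child may change colour in only two ways: from $0$ to $j$, if it has role $a$ or $b$ and $I$ performs $\mathrm{inc}_j$; or from $j$ to $0$, if it has role $c$ or $d$ and $I$ performs $\mathrm{dec}_j$. Any two idle children that change colour are mates.
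5. If $I$ performs $\mathrm{inc}_j$, a child changing $h\to c$ receives colour $j$. If $I$ performs $\mathrm{dec}_j$, a child changing $b\to h$ had colour $j$. If $I$ performs $\mathrm{zero}_j$, no carried child of $\nu$ has role $c$ and colour $j$.

**(A4$_m$) Input.** Let $i\le m$. Suppose that $t\nu_0=\nu_0$ and that $\nu_1=s\nu_0$, $\nu_2=t\nu_1$, and so on alternately up to $\nu_i$, with consecutive nodes distinct. Then the instruction of $\nu_i$ is $\mathsf{load}$ exactly when $i<m$.

Let $\mathcal C$ be the class defined by (A1)–(A3). Let $\mathcal C_m$ be its subclass satisfying (A4$_m$).

A violation in a substructure is a violation in the whole structure. Conversely, a violation of (A1)–(A3) is witnessed by at most three elements and their $r$-images. A violation of (A4$_m$) is witnessed by four elements for each of at most $m+1$ equations between nodes. Hence $\mathcal C_m=\mathrm{Free}(\mathcal F_m)$, where $\mathcal F_m$ is the computable set of non-members with at most $4m+6$ elements.

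All these witnesses lie in $\operatorname{dom}s\cup\operatorname{dom}t$. So extending the decorated tree by elements outside both domains preserves the axioms.

## 4. An infinite run gives an antichain

**Lemma 4.** If $m\notin S$, then $\mathcal C_m$ contains an infinite antichain $X_1,X_2,\dots$.

*Proof.* Let $I_0,I_1,\dots$ be an infinite $m$-run. We build a tree level by level, with $s$ and $t$ acting on every level. Each level will be a path $\nu_0,\dots,\nu_n$ with $n$ even. Its edges alternate $s,t,s,\dots$, and $t\nu_0=\nu_0$ and $s\nu_n=\nu_n$. The root is such a level, with $n=0$.

Given a level, give $\nu_i$ the instruction $I_i$, with direction $s$ for even $i$ and $t$ for odd $i$. Give $\nu_i$ one child $(i,T)$ for each symbol $T$ in the list
$$H_0,A_1,H_1,\dots,A_{n+1},H_{n+1}.$$
We call $i$ the *position* of this child. The decorations at position $i$ are as follows.

- $H_l$ has role $b$ if $i<l$, role $h$ if $i=l$, and role $c$ if $i>l$.
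- If $i<l$, then $A_l$ has role $a$ and mate $H_l$. If $i\ge l$, it has role $d$ and mate $H_{l-1}$.

The involution exchanging $\nu_i$ and $\nu_{i+1}$ exchanges $(i,T)$ and $(i+1,T)$. At position $0$, the map $t$ fixes $H_0$ and exchanges each $A_l$ with $H_l$. At position $n$, the map $s$ fixes $H_{n+1}$ and exchanges each $A_l$ with $H_{l-1}$. The children form a path of the required kind with $(n+1)(2n+3)$ vertices.

To define colours, match the $p$th $\mathrm{inc}_j$ with the $p$th $\mathrm{dec}_j$ among $I_0,\dots,I_{n-1}$. Suppose $I_i$ performs $\mathrm{inc}_j$.

- If it is matched with $I_l$, then $i<l$. Give colour $j$ to the pairs $\{H_i,A_{i+1}\}$ and $\{A_{l+1},H_{l+1}\}$ at positions $i+1,\dots,l$.
- If it is unmatched, give colour $j$ to $\{H_i,A_{i+1}\}$ at positions $i+1,\dots,n$.

All other colours are $0$. The number of children of $\nu_i$ with role $c$ and colour $j$ is then the value of counter $j$ before $I_i$. This gives the zero-test clause of (A3.5). The remaining clauses of the axioms hold directly by construction.

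Let $X_p$ be the structure whose elements are the vertices of level $p$. On $X_p$ the maps $s,t$ are total and have a single orbit. The image of an embedding $X_p\to X_{p'}$ is closed under $s$ and $t$, so it is all of $X_{p'}$. The sizes are distinct, so $p=p'$. ∎

## 5. Decomposing an arbitrary member

A member of $\mathcal C$ need not have levels preserved by $s$ and $t$. Frames are a substitute for levels.

Fix $X\in\mathcal C$. A family of pairwise disjoint clusters is *coherent* if, whenever a member $K$ meets $\operatorname{dom}r$, the set $r(K\cap\operatorname{dom}r)$ lies in a single member $K'$. This relation between $K$ and $K'$ is symmetric. We join them by an *$r$-edge*, which is a loop if $K=K'$. Each member has at most one $s$-edge and at most one $t$-edge.

A *frame* is a coherent family whose graph is a path, together with at most one $s$-loop and at most one $t$-loop. Loops can only occur at the ends. The family $\{X\}$ is a frame.

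### Splitting a frame

Let $F$ be a frame containing a node. Consider a non-loop $r$-edge $KK'$. Call it *tight* if both ends are $r$-active; in that case $rK=K'$. Orient it from $K$ to $K'$ if only $K$ is $r$-active; in that case $K'$ still has at least two elements.

Contract the tight edges. Start from a class containing a node, and follow oriented edges as far as possible. The underlying graph is a path, so this process stops. We obtain a nonempty subpath $J$ of $F$ such that:

- all members of $J$ are nodes;
- all edges between distinct members of $J$ are tight;
- if an $r$-edge leaves $J$ at $K$, then $K$ is not $r$-active.

To *split* $F$, replace each member of $J$ by its children. The resulting family is coherent, and its edges lie over the old edges as follows.

- A tight edge in $J$ lifts to a matching between carried children.
- An $r$-loop at an $r$-active member of $J$ lifts to at most one loop and some non-loop edges. We call these edges *turns*.
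- Every other $r$-edge has exactly one lift, because a node that is not $r$-active has at most one $r$-carried child.

A *thread* is a component of the new graph after deleting loops and turns. It projects to the old path by a locally injective map, and hence injectively. In particular, a thread meets at most one $s$-turn and at most one $t$-turn.

The split is *full* if, for both $r=s$ and $r=t$, the frame has an $r$-loop at an $r$-active member of $J$. Then $J=F$. We write $F=K_0,\dots,K_n$, starting at the $t$-loop, and call $n$ the *length* of the split. Let $I_i$ be the instruction of $K_i$. A full split is *successful* if some component of the new graph has two loops.

**Lemma 5.** Split a frame with $n+1$ members. Every component of the new graph is a frame with at most $2n+5$ threads.

If the split is successful, the component with two loops consists of $2n+3$ threads, each with $n+1$ members. Moreover, $I_0,\dots,I_{n-1}$ is a run, and it is an $m$-run if $X\in\mathcal C_m$.

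*Proof.* If the split is not full, turns exist for at most one of $s,t$. Each component is then one thread, or two threads joined by a turn.

Suppose the split is full. By (A2), $K_0$ has direction $s$. Inductively, (A3) applies from $K_i$ to $K_{i+1}$ for each $i<n$. Say that the children of $K_i$ are at *position* $i$.

Call a thread *complete* if it has a $t$-turn or $t$-loop at position $0$ and an $s$-turn or $s$-loop at position $n$. It starts with role $h$, $a$ or $b$. By (A3.2) it has one of the following types:

- $H_i$, for $0\le i\le n$: role $b$ before position $i$, role $h$ at $i$, and role $c$ afterwards;
- $A_i$, for $1\le i\le n$: role $a$ before position $i$, and role $d$ from $i$ onwards;
- $A_{n+1}$: role $a$ throughout;
- $H_{n+1}$: role $b$ throughout.

Two complete threads joined by a $t$-turn start as mates with roles $a,b$. By (A3.3), they remain mates until one changes role, and then both change. Their types are therefore $A_i,H_i$ for some $i$.

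Two complete threads joined by an $s$-turn end either as mates with roles $c,d$, or with roles $h,a$. In the first case, the same argument read backwards gives types $H_{i-1},A_i$. In the second case the types are $H_n,A_{n+1}$. So turns between complete threads follow the pattern
$$H_0\overset{s}{-}A_1\overset{t}{-}H_1\overset{s}{-}\cdots\overset{s}{-}A_{n+1}\overset{t}{-}H_{n+1}.$$

Successive turns in a component alternate between $s$ and $t$. Hence the types of successive complete threads move monotonically along this list. A cycle would consist of complete threads, so there are no cycles. Only the two end threads of a component can be incomplete, which gives the bound $2n+5$.

Now suppose a component has two loops. All its threads are complete. By (A2), it starts with type $H_0$ and ends with type $H_{n+1}$. It therefore has exactly one thread of each type, and we name its threads by their types.

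By (A2) and (A3.1), the instructions start at $q_0$ and their states match. It remains to check the counters. Let $u_j(i)$ and $v_j(i)$ count the operations $\mathrm{inc}_j$ and $\mathrm{dec}_j$, respectively, among $I_0,\dots,I_{i-1}$.

*Decrements are legal.* If $I_l$ performs $\mathrm{dec}_j$, then $H_{l+1}$ has colour $j$ at position $l$, by (A3.5). It started with colour $0$, so it changed colour at an earlier $\mathrm{inc}_j$. Two children with role $b$ are never mates. By (A3.4), distinct decrements are thus assigned distinct earlier increments. Hence $v_j(i)\le u_j(i)$ for all $i\le n$.

*Zero tests are legal.* Suppose $I_i$ performs $\mathrm{zero}_j$. For each $l<i$ such that $I_l$ performs $\mathrm{inc}_j$, the thread $H_l$ has role $c$ and colour $j$ at position $l+1$. By (A3.5) it has lost that colour by position $i$. By (A3.4) this happened at a $\mathrm{dec}_j$, and each such step affects at most one child with role $c$. Hence $u_j(i)\le v_j(i)$, and the counter is zero.

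So we have a run. If (A4$_m$) holds, it is an $m$-run. ∎

Start with $\{X\}$, split it, and continue in every component until only singletons remain. This gives a rooted tree of frames, the *decomposition* of $X$. Fix one decomposition for every $X\in\mathcal C$. We call the components of a split the *successors* of the frame. A successor is *plain* if it is a single thread, and *folded* otherwise.

**Lemma 6.** For every $L$ there is $N$ with the following property. If all successful splits in a decomposition have length at most $L$, then every branch has at most $L+3$ folded successors, and every frame has at most $N$ members.

*Proof.* The number of loops never increases along a branch. In a split that is not full, a folded successor with an $r$-turn has no $r$-loop, because both of its members over the old $r$-loop are used by the turn. Hence a folded successor has fewer loops than its predecessor, unless it is the two-loop successor of a successful split.

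Consider the initial part of a branch on which there are two loops. A split that is not full preserves the number of members there. A full split is successful and strictly increases this number. So this part contains at most $L+1$ folded successors. There are at most two more on the rest of the branch.

Plain successors have no more members than their predecessors, and Lemma 5 bounds the growth at each folded successor. This gives $N$. ∎

## 6. The dichotomy

**Proposition 7.** Let $\mathcal D\subseteq\mathcal C$. If the successful splits of members of $\mathcal D$ have bounded length, then $\mathcal D$ is labelled wqo and has bounded clique-width.

*Proof.* Let $N$ be given by Lemma 6.

*Step 1: successors interact in groups of bounded size.* Consider a split. Add to the new graph an edge between each pair of mates among the children of members of $J$. Each component of the enlarged graph is a union of successors. Call the corresponding set of successors a *group*.

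Temporarily delete the following edges: the unique lifts in the third case of the description of a split, the edges along which a child changes role in (A3), and the turn at a head. There are at most $(N+1)+3N+1$ of these.

Call a pair of mates, or a child without a mate, a *cell*. Each remaining turn lies inside a cell. By (A3.3), each cell is joined to at most one cell over each neighbouring member of $J$. So each remaining component has at most $2N$ clusters. Restoring the deleted edges shows that a group contains at most $2N(4N+3)$ clusters.

*Step 2: finite descriptions.* Number the members of each frame injectively by elements of $[N]=\{1,\dots,N\}$, and list the successors within each group.

The *shape of a group* records the number of its successors, which of them are plain, and the numbers they use. For each of their members, it records the number of the old cluster containing it. It also records the roles, colours and mates of the newly created children.

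The *shape of a split* records the numbers used by $F$, those used by $J$, and the labels of the nodes in $J$. It also records the decorated tree induced on one representative from each member of $F$. This does not depend on the representatives.

There are finitely many shapes. The shape of the split and the shapes of its groups determine all decorated-tree relations on tuples of elements of $\bigcup F$ that do not lie in one new cluster. Every pair $x,r(x)$ lies in the union of one successor.

*Step 3: labelled wqo.* Let $W$ be a wqo. A *$d$-piece* is a frame $F$ from one of our decompositions, with at most $d$ folded successors on each branch below it, together with a numbering and a $W$-labelling of $\bigcup F$. Compare pieces by labelled embeddings of the structures induced on their unions that preserve cluster numbers.

We prove by induction on $d$, for all $W$ at once, that the $d$-pieces are wqo. We use Nash-Williams' minimal bad sequence argument [17]. Suppose there is a bad sequence, and choose one, $F_1,F_2,\dots$, in which each term in turn has as few elements as possible.

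Let each plain successor of $F_i$ inherit its numbers and labels from $F_i$. It is a $d$-piece that embeds in $F_i$. It has fewer elements, since it contains at most one child of each member of $J$.

The set of all these plain successors is wqo. Otherwise it contains a bad sequence whose predecessors have increasing indices $i_1<i_2<\cdots$. Prefixing this sequence by $F_1,\dots,F_{i_1-1}$ gives a bad sequence, contrary to the choice of $F_{i_1}$.

Number the members of each folded successor arbitrarily. These successors are $(d-1)$-pieces, so they are wqo by induction. When $d=0$ there are none.

Order groups of the same shape coordinatewise. By Dickson's lemma, the groups of all the $F_i$ are wqo. By Higman's lemma, there are $i<j$ such that the splits of $F_i$ and $F_j$ have the same shape, and the groups of $F_i$ embed into distinct groups of $F_j$. By Step 2, the union of these embeddings embeds $F_i$ in $F_j$. This is a contradiction. Applying the result to the frames $\{X\}$ shows that $\mathcal D$ is labelled wqo.

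*Step 4: clique-width.* In the decomposition, insert a vertex for each group between a frame and its successors. Label the inner vertices by their shapes. Label each leaf by the numbers it uses and the action of $s,t$ on its singletons. An element of $X$ is then a pair consisting of a leaf and a number.

An MSO formula can follow the number of an element's cluster along a branch. It can therefore find the split that separates two elements $x,y$, and read off the decorations at $x\wedge y$. For distinct $x,y,z$, we have $x\notin y\wedge z$ exactly when $x$ is separated from $y$ strictly before $z$ is. The relations $s,t$ are recorded at the leaves. So one transduction recovers every member of $\mathcal D$ from a tree. ∎

**Proposition 8.** Let $\mathcal D\subseteq\mathcal C$. If the successful splits of members of $\mathcal D$ have unbounded length, then $\mathcal D$ has unbounded clique-width.

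*Proof.* Take a successful split of length $n$, and restrict the structure to the union $Y$ of its two-loop successor. By Lemma 5, the members of this successor form an array with $n+1$ positions and $2n+3$ threads.

Choose a set $P$ with one element in each member. The members are exactly the maximal clusters of $Y$ containing just one element of $P$, so they are definable from $P$. The sets $K_i\cap Y$ are definable from a second parameter in the same way. The threads are the components formed by the $s$- and $t$-edges between different positions.

Thus "same position" and "same thread" are MSO-definable on $P$, by formulas independent of $n$. Use the first row and first column of the array, without their common entry, as vertices. Use a further parameter to mark an arbitrary adjacency matrix on the remaining entries. This transduces every bipartite graph with at most $n$ vertices on each side. ∎

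**Proof of Theorem 1.** If $m\in S$, Lemma 5 bounds the lengths of successful splits in $\mathcal C_m$. Proposition 7 gives statement 1. Propositions 8 and 7 together give statement 3. If $m\notin S$, Lemma 4 gives an infinite antichain, and by statement 3 this antichain has unbounded clique-width. ∎

## 7. Uniform hypergraphs

We replace each element by a block of vertices. The difficulty is that an induced subhypergraph may retain only part of a block. The next two lemmas deal with this.

**Lemma 9.** Let $Y'$ be a restriction of a decorated tree $Y$. Every one-point extension $Y'+z$ is the restriction of a one-point extension $Y+z$.

*Proof.* To *insert $z$ beside a cluster $K$* means to create a node with children $K$ and $\{z\}$. The new node takes over any role, colour and mate that $K$ had. If $Y'$ is empty, insert $z$ anywhere. Otherwise let $\nu$ be the parent of $\{z\}$ in $Y'+z$, and let $K$ be the smallest cluster of $Y$ containing $\nu\setminus\{z\}$.

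If $\nu$ has two children, insert $z$ beside $K$ and copy the decoration at $\nu$.

If $\nu$ has more than two children, try to add $\{z\}$ as a child of $K$ with the prescribed role, colour and mate. This fails only if $\{z\}$ must be a head and $K$ already has one, or if its prescribed mate already has a mate. In either case the obstructing child avoids $Y'$ and has exactly the prescribed data. Insert $z$ beside that child. ∎

Let $\tau$ be an isomorphism type of a three-element decorated tree with one distinguished element. Let $\Gamma$ be a graph on the elements of a decorated tree $Y$. Call $(Y,\Gamma)$ *$\tau$-realisable* if there is an extension $Y+z$ in which $xy\in\Gamma$ exactly when $\{x,y,z\}$, with $z$ distinguished, has type $\tau$.

**Lemma 10.** There is a constant $n_0$ such that, for every $\tau$, a pair $(Y,\Gamma)$ is $\tau$-realisable whenever all its restrictions to at most $n_0$ elements are.

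*Proof.* We adapt the argument that labelled wqo classes are finitely defined [9]. Let $(Y,\Gamma)$ be minimal unrealisable, with distinct elements $x_1,x_2,x_3$. Choose $z_i$ realising the restriction to $Y\setminus\{x_i\}$. By Lemma 9, these extensions combine into one decorated tree $Y+z_1+z_2+z_3$. Give the six named elements distinct labels.

Every pair in $Y$ misses some $x_i$. Hence a label-preserving embedding between two such trees induces an embedding between the corresponding pairs $(Y,\Gamma)$. Decorated trees are labelled wqo, by Proposition 7 with $s=t=\emptyset$. The minimal unrealisable pairs form an antichain, so there are finitely many of them. There are also finitely many types $\tau$. ∎

### The encoding

For distinct $x,y,z$, list the following properties as $P_1,\dots,P_g$. Each is symmetric in $x$ and $y$.

- $P_1$ is always true.
- For each $r$ there are three properties: $r(x)=y$; at least one of $x,y$ is fixed by $r$; both are fixed by $r$.
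- For each $\tau$ there is a *tree property*: the decorated tree on $\{x,y,z\}$, with $z$ distinguished, has type $\tau$.

These properties determine any member of $\mathcal C$ with at least three elements. Indeed, the number of fixed points in each pair of a triple determines which of its elements are fixed. The three pointed types of a triple determine its tree and its decorations.

Put $k=2g+1$. For $X\in\mathcal C$, define a $k$-uniform hypergraph $E(X)$ on $X\times[g]$. The vertex $(x,i)$ has *sort* $i$, and $B_x=\{x\}\times[g]$ is a *block*. Sorts and blocks are not part of the hypergraph. The edges are:

- **(E1)** all sets with $k-1$ vertices of one sort and one vertex of a larger sort;
- **(E2)** the sets $B_x\cup B_y\cup\{(z,i)\}$ with $x,y,z$ distinct and $P_i(x,y,z)$ true.

Let $\mathcal H_m$ consist of the hypergraphs that embed in $E(X)$ for some $X\in\mathcal C_m$. Such an embedding is a *representation*. It assigns sorts to the vertices, and its *blocks* are those entirely contained in its image. We have the following description.

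**(D)** The members of $\mathcal H_m$ are exactly the hypergraphs obtained as follows. Take $E(Y)$ with $Y\in\mathcal C_m$, possibly empty. Add vertices $w$, each with a sort $i$ and a one-point extension $Y+z_w$ of the decorated tree. Add all edges required by (E1), and the edges $B_x\cup B_y\cup\{w\}$ for which $P_i(x,y,z_w)$ holds.

For one direction, take $Y$ to be the set of blocks of a representation. For the other, use Lemma 9 to add all the $z_w$ to $Y$, leaving them outside the domains of $s$ and $t$.

**Lemma 11.** If one representation of $H$ has at least $gk$ blocks, then all representations of $H$ give the same sorts, the same blocks, and the same $\sigma$-structure on the set of blocks.

*Proof.* Consider a second representation. For each $i$, there is a set $U_i$ of $k$ vertices that have sort $i$ in the first representation and a common sort $f(i)$ in the second. Edges using at most two sorts are of kind (E1). So $f$ is strictly increasing, and hence is the identity. In either representation, a vertex $v$ has sort greater than $i$ exactly when it forms an edge with $k-1$ vertices of $U_i\setminus\{v\}$. Thus the sorts agree.

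Call a set a *double* if it has two vertices of each sort and at least two different vertices of sort $1$ each extend it to an edge. In any representation, both edges contain the blocks of the two vertices of sort $2$. So a double is a union of two blocks. Conversely, if there are at least four blocks, every union of two blocks is a double, by $P_1$.

Each block of the first representation is the intersection of two doubles, so it is a block of the second. The converse now follows by symmetry. The edges (E2) determine the structure on the blocks. ∎

**Lemma 12.** There is a constant $\kappa$ such that every minimal hypergraph outside $\mathcal H_m$ has at most $\kappa(m+1)$ vertices.

*Proof.* Let $H$ be minimal outside $\mathcal H_m$. Let $\mathcal P_m$ be the hereditary class of hypergraphs having a representation with fewer than $gk$ blocks.

*Case 1: every $H-v$ belongs to $\mathcal P_m$.* Then $H$ is minimal outside $\mathcal P_m$. Call two vertices *twins* if exchanging them is an automorphism. By (D), members of $\mathcal P_m$ have boundedly many twin classes, with a bound independent of $m$.

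The same is true of $H$. To see this, choose distinct vertices $v_1,\dots,v_k$. If two other vertices are twins in every $H-v_i$, they are twins in $H$, since a $(k-1)$-set distinguishing them would miss some $v_i$.

Hypergraphs with boundedly many twin classes are wqo by Dickson's lemma. So $\mathcal P_m$ has finitely many minimal non-members. By (D), $\mathcal P_m$ depends only on the members of $\mathcal C_m$ with fewer than $gk$ elements. There are therefore only finitely many different classes $\mathcal P_m$, and the size of $H$ is bounded independently of $m$.

*Case 2: some $H-v$ has a representation with at least $gk$ blocks.* Let $A$ be the union of $gk$ of these blocks, and put $q=g(4m+6+n_0)+1$. Suppose that $H$ has more than $|A|+q$ vertices.

For every set $U$ of at most $q$ vertices, $H[A\cup U]$ belongs to $\mathcal H_m$. By Lemma 11 applied to $H[A]$, each of its representations has at least $gk$ blocks. Its sorts, blocks and structure on blocks are therefore unique. In particular, they are compatible under restriction.

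We obtain sorts on all of $H$, a family $Y$ of disjoint blocks, and a $\sigma$-structure on $Y$. Every substructure of $Y$ with at most $4m+6$ elements lies in $\mathcal C_m$, so $Y\in\mathcal C_m$.

Checking one $k$-set at a time shows three things. The blocks induce $E(Y)$. All edges (E1) are present. Every other edge consists of two blocks and one further vertex.

For a vertex $w$ of sort $i$ outside the blocks, let $\Gamma_w$ consist of the pairs of blocks that form an edge with $w$. If $P_i$ is not a tree property, it does not depend on $z$, and $\Gamma_w$ agrees with it. If $P_i$ is the tree property for $\tau$, every restriction of $(Y,\Gamma_w)$ to at most $n_0$ elements is $\tau$-realisable. By Lemma 10, so is $(Y,\Gamma_w)$.

Now (D) gives $H\in\mathcal H_m$, a contradiction. So $H$ has at most $|A|+q$ vertices. ∎

**Proof of Theorem 2.** Membership in $\mathcal H_m$ is decidable uniformly in $m$, since a member with $n$ vertices has a representation with $|X|\le n$. By Lemma 12, we can compute a finite set of forbidden hypergraphs for $\mathcal H_m$.

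Suppose $m\in S$. Describe a $W$-labelled induced subhypergraph of $E(X)$ by labelling each $x$ with a $g$-tuple over $W\sqcup\{\text{absent}\}$. Embeddings of these labelled structures induce embeddings of the labelled hypergraphs. So $\mathcal H_m$ is labelled wqo. It is also a transduction of $\mathcal C_m$, so it has bounded clique-width.

Suppose $m\notin S$. For large $p$, Lemma 11 shows that an embedding $E(X_p)\to E(X_{p'})$ induces an embedding $X_p\to X_{p'}$. So Lemma 4 gives an infinite antichain in $\mathcal H_m$. With the sorts as parameters, doubles and blocks are MSO-definable. Hence one transduction recovers $X$ from $E(X)$ whenever $|X|\ge4$. Since $\mathcal C_m$ has unbounded clique-width, so does $\mathcal H_m$. ∎

## 8. What remains open

The proof uses the ternary relation in (A1), which makes $s$ and $t$ preserve a tree of unbounded depth. It does not decide the corresponding problems for graphs, tournaments or permutations. Theorem 1 shows that a positive solution for binary structures could not extend to any higher arity. I have not tried to minimise $k$ in Theorem 2, and the case of 3-uniform hypergraphs is also left open.
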